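# Condensation in the area under reset Gaussian processes: uniform asymptotics and the role of memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the area $A$, up to time $t$, under a self-similar Gaussian process with Hurst exponent $H$ that is reset to the origin at Poisson times. For resets that erase all memory, Smith and Majumdar found the leading order of $\ln P(A|t)$ in two scaling regimes, each with a dynamical phase transition. We prove a formula for $P(A|t)$ itself, with a relative error that vanishes as a power of $t$, uniformly over all real $A$. It holds for every $H>0$ and gives the prefactors and the finite-time rounding of both transitions. It also holds for fractional Brownian motion whose noise keeps some or all of its memory at a reset. For $H>1/2$, any retained memory changes the large-deviation speed from $t^{1/(2H+2)}$ to $t^{H/(H+1)}$. It also pins the condensate to the middle of the time window, with Gaussian fluctuations of order $t^{3/(2H+2)}$. For differentiable processes whose velocity is not reset, the speed is $t^{1/2}$ and the rate function has a new form.

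## I. Introduction

### A. Background

Stochastic resetting is a simple way to keep a random process out of equilibrium [1,2], and it strongly affects the fluctuations of time-integrated observables [3]. A basic example is the area $A$ under reset Brownian motion. Its large deviations are subexponential in the observation time $t$ [4]. The rigorous theory of large deviations under resetting at speed $t$ [5] therefore does not resolve them.

Smith and Majumdar [6] found the appropriate scales for all self-similar Gaussian processes (SGPs). By saddle-point arguments they obtained two rate functions. The first, $\Phi$, has a first-order singularity at which one long reset-free run, the condensate, appears. The second, $\Psi$, has a second-order singularity at which this run fills the time window. These results determine the density $P(A|t)$ to leading exponential order, and they assume that the process restarts independently after each reset.

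More is known for sums of independent, identically distributed variables with stretched-exponential tails. Sharp asymptotics go back to Nagaev [7] and were extended in Refs. [8,9]. Smith [10] recently calculated the subleading corrections across the condensation transition. Bassanoni and Hamdi [11] expanded around the big-jump regime, also for continuous-time random walks. The splitting of a density into a Gaussian term and a one-condensate term comes from this literature. Its results do not directly apply here, because the area of a run depends on its duration and the durations must add up to $t$.

Independence itself is lost if a reset moves the particle but leaves its environment unchanged. Such protocols have been studied for scaled Brownian motion [12], random acceleration [13] and viscoelastic baths [14]. We know of no results on condensation of the area in this setting. The closest work is that of Valov and Meerson [15] on powers of stationary Gaussian processes without resetting. They found that long-range correlations change the condensation exponents by making the variance grow superlinearly, and the same mechanism operates below.

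In this paper we determine $P(A|t)$ with vanishing relative error on the whole real line, with and without memory. Section I B states the results. Section II proves the uniform formula, and Sec. III applies it to the two transitions. Section IV treats differentiable processes, and Sec. V concludes. Two variance calculations are given in the appendices.

### B. Model and summary of main results

Let $X$ be a centered SGP with exponent $H>0$. Its area up to time $\tau$ has variance $\kappa\tau^p$, where $p=2H+2$ and $0<\kappa<\infty$ (in Ref. [6], $\kappa=2c$). We choose the time unit so that the resetting rate is 1. The resets divide $[0,t]$ into intervals, called *runs*.

Under complete resetting, the position $x_{\rm c}$ follows an independent copy of $X$ in each run. If only the position is reset, it equals $x_{\rm m}(s)=X(s)-X(a)$, where $a$ is the start of the current run. We study

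$$x=\sqrt{1-\rho}\,x_{\rm c}+\sqrt{\rho}\,x_{\rm m},\qquad A=\int_0^t x(s)\,ds. \tag{1}$$

The two terms share their resetting times but have independent noises. Thus $\rho$ is the fraction of the noise variance whose memory survives a reset. Results 1–3 cover two settings:

- $\rho=0$ and any SGP, which is the model of Ref. [6];
- $0<\rho\le1$ and fractional Brownian motion (fBm) with $0<H<1$ and $\langle X(s)^2\rangle=s^{2H}$, so that $\kappa=1/p$.

We call the case $\rho>0$, $H>1/2$ *long-range*, and all other cases *short-range*. Define

$$(\Lambda,\alpha)=\begin{cases}\left(1,\ \frac1{2H+2}\right),&\text{short-range},\\[1mm] \left(t^{2H-1},\ \frac{H}{H+1}\right),&\text{long-range}.\end{cases} \tag{2}$$

In both cases $t^{\alpha p}=t\Lambda$ and $\alpha<1/2$.

Write $g(A;v)=(2\pi v)^{-1/2}e^{-A^2/2v}$. The mean of a sum $\sum_{\rm runs}f(I)$ is $\int f\,d\nu_t$, where

$$\int f\,d\nu_t=e^{-t}f([0,t])+\int_0^t d\tau\,e^{-\tau}\Big[f([0,\tau])+f([t-\tau,t])+\int_0^{t-\tau}\!f([a,a+\tau])\,da\Big]. \tag{3}$$

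Let $v_t=\langle A^2\rangle$, and let $v(I)$ be the variance of $A$ given that $I$ is a run. Both are given exactly by Eq. (A3). In particular,

$$v_t=mt+\rho t^{2H}+O(\Lambda),\qquad m=(1-\rho)\kappa\Gamma(p+1)+\rho\,\Gamma(2H+1). \tag{4}$$

We call an interval *long* if its length exceeds $L=(\ln t)^2$.

**Result 1 (uniform formula).** As $t\to\infty$, uniformly in $A\in\mathbb R$,

$$P(A|t)=[1+O(\varepsilon_t)]\,Q(A),\qquad Q(A)=g(A;v_t)+\int_{|I|>L}g\big(A;v(I)\big)\,\nu_t(dI), \tag{5}$$

where $\varepsilon_t=t^{2\alpha-1}(\ln t)^{4H+8}$. Conditioned on $A$, there is no long run with probability $g(A;v_t)/Q$, and a single long run $I$ with probability $g(A;v(I))\nu_t(dI)/Q$, up to $O(\varepsilon_t)$ in total variation. For $\rho=0$ one may take, with the same error,

$$Q(A)=g(A;mt)+\int_L^t(2+t-\tau)\,e^{-\tau}g\big(A;\kappa\tau^p+m(t-\tau)\big)\,d\tau+e^{-t}g(A;\kappa t^p). \tag{6}$$

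To describe moderately large deviations, $A\sim t^{\alpha(2H+3)/2}$, put

$$\tau_0=(v_t/\kappa)^{1/p},\qquad z=\frac{A^2}{2v_t\tau_0},\qquad S(u|z)=u+\frac{z}{1+u^p}. \tag{7}$$

The time $\tau_0$ is of order $t^\alpha$. Up to a rescaling, $S$ is the action analyzed in Ref. [6]. It has a local minimum at $u=0$, and a second one at $u_z>0$ when $z$ exceeds some $z_1$. The second minimum becomes global at $z_c=p(p-1)^{1/p-1}>z_1$, where $u_z=u_c=(p-1)^{1/p}$. Below, $\simeq$ means that the ratio of the two sides tends to 1.

**Result 2 (condensation transition).** For fixed $z$,

$$-\frac{\ln P(A|t)}{\tau_0}\to\min_{u\ge0}S(u|z). \tag{8}$$

With conditional probability tending to 1, there is no long run if $z<z_c$. If $z>z_c$ there is exactly one, $[a,a+\tau]$, and $\tau\simeq u_z\tau_0$.

(a) In the short-range case, $a/t$ is asymptotically uniform on $[0,1]$. Locally uniformly in $z>z_1$,

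$$P(A|t)\simeq\frac{1}{\sqrt{2\pi v_t}}\left[e^{-\tau_0z}+Kt\sqrt{\frac{2\pi\tau_0u_z}{(p+1)u_z^p-p+1}}\;e^{-\tau_0S(u_z|z)}\right], \tag{9}$$

where $K=e^{-\rho}$ for $H<1/2$ and $K=1$ otherwise. The probability that a condensate is present tends to $1/(1+e^{-\zeta})$ at fixed

$$\zeta=\frac{p-1}{p}\,\tau_0(z-z_c)+\ln\left[Kt\sqrt{\frac{2\pi\tau_0u_c}{p(p-1)}}\right]. \tag{10}$$

(b) In the long-range case with $z>z_c$, the variable $(a-t/2)/\Delta$ is asymptotically standard normal, where

$$\Delta^2=\frac{(t/2)^{3-2H}(u_z\tau_0)^{2H-1}}{4\rho H(2H-1)(1-H)}. \tag{11}$$

The width $\Delta$ is of order $t^{3/(2H+2)}\ll t$.

**Result 3 (very large deviations).** Let $A^2=2\kappa q\,t^{p+1}/p$. For fixed $q>0$ and every $\rho$,

$$-\frac{\ln P(A|t)}{t}\to\min_{0<u\le1}\Big[u+\frac{q}{pu^p}\Big]. \tag{12}$$

For $\rho=0$, with $\tau_*=q^{1/(p+1)}t$ and $g_0=e^{-t}g(A;\kappa t^p)$,

$$P(A|t)\simeq\begin{cases}(t-\tau_*)\sqrt{\dfrac{2\pi\tau_*}{p+1}}\;e^{-\tau_*}g(A;\kappa\tau_*^p),&q<1,\\[3mm] g_0\,\dfrac{t}{p+1}\displaystyle\int_0^\infty x\,e^{-\chi x-x^2/2}dx,&q=1+\chi\sqrt{\frac{p+1}t},\ \ \chi\text{ fixed},\\[3mm] g_0\,\dfrac{q^2}{(q-1)^2},&q>1.\end{cases} \tag{13}$$

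For $\rho=0$, Eqs. (8) and (12) are the rate functions $\Phi$ and $\Psi$ of Ref. [6] in other variables.

The last result concerns smoother processes. Let $X(s)=\int_0^sY$, where the velocity $Y$ is a centered, mean-square continuous SGP with exponent $H-1>0$, and $\langle X(1)^2\rangle>0$.

**Result 4 (velocity not reset).** Let $x=x_{\rm m}$ and $A=y\,t^{H+1/4}$ with $y\ne0$ fixed. Then

$$-\frac{\ln P(A|t)}{\sqrt t}\to\min_{u\ge0}\Big[u+\frac{y^2}{2U(u)}\Big],\qquad U(u)=\max_{0\le s\le1}\Big\langle\big[X(1)+\tfrac12u^2Y(s)\big]^2\Big\rangle. \tag{14}$$

This rate function has a first-order singularity. For random acceleration, where $Y$ is standard Brownian motion, it equals

$$\min_{u\ge0}\Big[u+\frac{6y^2}{4+6u^2+3u^4}\Big], \tag{15}$$

which is not a rescaling of (8) for any $p$.

## II. The area under a reset Gaussian process: uniform asymptotics

Throughout, $t$ is large. The positive constants $c,C$ may change from line to line, and in this section they depend only on $H,\rho,\kappa$.

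### A. Exact representation of $P(A|t)$

For $I=[a,a+\tau]$ let $R_I(s)=(a+\tau-s)\mathbf 1_I(s)$. The area under the run $I$ can be represented as

$$\xi(I)=\sqrt\rho\int R_I\,dX+\sqrt{(1-\rho)\kappa}\;\tau^{H+1}Z_I,$$

where the $Z_I$ are standard normal variables, independent of each other and of $X$. We regard the $\xi(I)$ as vectors, with covariance as the inner product. Then $\|\xi(I)\|^2=\kappa\tau^p$. Given the resets, $A$ is Gaussian, so

$$P(A|t)=\langle g(A;V)\rangle,\qquad V=\Big\|\sum_{\rm runs}\xi(I)\Big\|^2. \tag{16}$$

Let $\mathcal I=\{I_1,\dots,I_k\}$ be a possibly empty family of nonoverlapping long intervals, of total length $\ell$. Denote by $\mathbb P_{\mathcal I}$ the law under which these intervals are runs and the resets elsewhere are Poissonian. Set $v(\mathcal I)=\langle V\rangle_{\mathcal I}$. Appendix A proves the bounds

$$c\sum_{\rm runs}|I|^p\le V\le\kappa\Big(\sum_{\rm runs}|I|^{H+1}\Big)^2\le\kappa t^p, \tag{17}$$

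$$v(\mathcal I)\ge c\,t^{\alpha p},\qquad\langle1/V\rangle_{\mathcal I}\le C. \tag{18}$$

With $h(s)=H[s^{2H-1}+(t-s)^{2H-1}]$, it also proves that for $k\ge1$

$$v(\mathcal I)=v_t+\Big\|\sum_j\xi(I_j)\Big\|^2+2\rho\sum_j\int hR_{I_j}+O\big(k\ell^{p-1}+\Lambda\ell\big), \tag{19}$$

and that for one long interval of length $\tau$

$$v(I)=v_t+\kappa\tau^p-\rho\tau^{p-1}+2\rho\int hR_I+O\big(\tau^{H+1}+\Lambda\tau\big). \tag{20}$$

Let $\sigma$ be the total length of the long runs outside $\mathcal I$. A run of length $\tau$ contains a reset-free interval with integer endpoints and length $n\ge\tau-2$. Disjoint intervals outside $\mathcal I$ are reset-free independently, each with probability $e^{-n}$. Summing over all families of such intervals gives, for fixed $0<\eta<1$,

$$\big\langle e^{(1-\eta)\sigma}\big\rangle_{\mathcal I}\le\exp\Big(t\sum_{n\ge L-2}e^{2-\eta n}\Big)\le2. \tag{21}$$

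Likewise, the event $G=\{\sigma=0\}$ satisfies $\mathbb P_{\mathcal I}(G)\ge1-te^{2-L}$.

Let $\mathcal L$ be the random family of all long runs. Conditioned on $\mathcal L=\mathcal I$, the resets have the law $\mathbb P_{\mathcal I}(\,\cdot\,|G)$. Since $V\le\kappa t^p$, it follows that $\langle V|\mathcal L=\mathcal I\rangle=v(\mathcal I)+O(e^{-cL})$.

### B. Fluctuations due to the short runs

Once the long runs are fixed, $V$ is almost deterministic. We show that, uniformly in $\mathcal I$ and $x>0$,

$$\mathbb P\Big(\big|\sqrt V-\sqrt{v(\mathcal I)}\big|>x\ \Big|\ \mathcal L=\mathcal I\Big)\le C\exp\Big(-\frac{cx^2}{\Lambda L^p}\Big). \tag{22}$$

We use Talagrand's convex-distance inequality [16, Theorem 4.1.1] in the following form. Let $E,F$ be events in a product probability space. Suppose that each $\omega\in F$ has weights $w_n\ge0$ with $\sum w_n^2\le B$, such that $\sum_{n:\,\omega_n\ne\omega'_n}w_n\ge x$ for all $\omega'\in E$. Then $\mathbb P(E)\mathbb P(F)\le e^{-x^2/4B}$.

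Divide time into blocks of length $L$, and let $\omega_n$ be the Poisson points in block $n$. Let $\Xi_n$ be the sum of $\xi(I)$ over the short runs that start in block $n$. On $G$ it is determined by $\omega_n$ and $\omega_{n+1}$. The triangle inequality gives $\|\Xi_n\|^2\le4\kappa L^p$. For $|n-n'|\ge3$, Eq. (A1) gives

$$|(\Xi_n,\Xi_{n'})|\le C\rho\,|2H-1|\,L^p|n-n'|^{2H-2}.$$

These bounds hold even if each $\Xi_n$ is taken from a different configuration. The Gram matrix of any such choice has absolute row sums, and hence eigenvalues, at most $C\Lambda L^p$. Therefore, for every unit vector $e$,

$$\sum_na_n^2\le C\Lambda L^p,\qquad a_n=\sup_{\omega'\in G}\big|\big(e,\Xi_n(\omega')\big)\big|. \tag{23}$$

For $\omega\in G$, choose $e$ in the direction of $\sum_{\rm runs}\xi(I)$. The long runs are common to all configurations in $G$, so for every $\omega'\in G$,

$$\sqrt{V(\omega)}-\sqrt{V(\omega')}\le\sum_n\big(e,\Xi_n(\omega)-\Xi_n(\omega')\big)\le\sum_{n:\,\omega_n\ne\omega_n'}2(a_{n-1}+a_n).$$

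Talagrand's inequality thus applies, with $B=C\Lambda L^p$, to $E=G\cap\{\sqrt V\le b\}$ and $F=G\cap\{\sqrt V\ge b+x\}$. Take first $b$, and then $b+x$, equal to the conditional median of $\sqrt V$. This gives (22) with the median in place of $\sqrt{v(\mathcal I)}$. Integrating that bound shows that the median is within $C\sqrt{\Lambda L^p}$ of $\langle V|\mathcal L=\mathcal I\rangle^{1/2}$. This proves (22).

### C. The range $A^2\le Lt^{p+1}$

We call a contribution *negligible* if it is $O(e^{-cL})Q(A)$. Powers of $t$ can be absorbed in this estimate. Define

$$T=\min\big\{t,\ \max\{t^\alpha,|A|^{2/(p+1)}\}\big\}.$$

Then $A^2\le LT^{p+1}$ and $\Lambda T^{-2H}\le t^{2\alpha-1}$. By (22), for every fixed $c'>0$,

$$\mathbb P\Big(\big|\sqrt V-\sqrt{v(\mathcal I)}\big|>c'T^{H+1}\ \Big|\ \mathcal L=\mathcal I\Big)\le e^{-T^2}. \tag{24}$$

*Step 1: families with small variance.* We show that families with $v(\mathcal I)<\gamma T^p$ are negligible in both $P$ and $Q$, for a small constant $\gamma$. If $T=t^\alpha$, there are no such families, by (18).

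Otherwise $A^2\ge T^{p+1}$. Keeping only $T-1\le|I|\le T$ in (5) and using (17), we get

$$Q(A)\ge e^{-C_1A^2/T^p}\ge e^{-C_1LT},$$

with $C_1$ independent of $\gamma$. The function $g(A;V)$ is at most $1/|A|$, and it increases with $V$ for $V<A^2$. By (24), both $g(A;v(\mathcal I))$ and $\langle g(A;V)|\mathcal L=\mathcal I\rangle$ are therefore at most $e^{-A^2/(8\gamma T^p)}+e^{-T^2}$. This is negligible once $1/(8\gamma)>C_1+1$. It remains so after integration, since $\nu_t(|I|>L)\le1$. We now fix $\gamma$.

*Step 2: replacing $V$ by its mean.* Let $v=v(\mathcal I)\ge\gamma T^p$, $x=\sqrt V-\sqrt v$ and $f(V)=\ln g(A;V)$. For $|x|\le\sqrt v/2$ we have $|f'|\le CLT/v$ and $|f''|\le CLT/v^2$. Taylor's theorem gives

$$\left|\frac{g(A;V)}{g(A;v)}-1-f'(v)(V-v)\right|\le C\lambda^2x^2e^{\lambda|x|},\qquad\lambda=CLT^{-H}.$$

Since $\lambda^2\Lambda L^p=O(\varepsilon_t)$, Eq. (22) shows that the right-hand side has conditional mean $O(\varepsilon_t)$. The linear term has conditional mean $O(e^{-cL})$.

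The event $|x|>\sqrt v/2$ contributes at most $Ce^{-T^2/2}$ to the mean of $g(A;V)$, by Cauchy–Schwarz, (18) and (24). This is far below $\varepsilon_tg(A;v)$, because $g(A;v)\ge e^{-CLT}$. The same event contributes at most $t^Ce^{-T^2}$ to the constant and linear terms. Hence

$$\langle g(A;V)\,|\,\mathcal L=\mathcal I\rangle=[1+O(\varepsilon_t)]\,g\big(A;v(\mathcal I)\big). \tag{25}$$

*Step 3: several long runs.* Suppose $k\ge2$. Let $I_1$ be the longest interval, let $\tau_1=|I_1|$, and put $\sigma=\ell-\tau_1$. Appendix B gives a constant $0<\theta<1$ such that

$$v(J)\ge v(\mathcal I)\quad\text{for all intervals }J\text{ with }I_1\subset J\subset[0,t],\quad\tau_1+\theta\sigma\le|J|\le\ell. \tag{26}$$

Thus one run produces the same variance with less reset-free time.

For each admissible length, the possible positions of $J$ either fill a range of length at least 1 or include one that touches an end of $[0,t]$. By (3), the intervals in (26) therefore have $\nu_t$-measure at least $e^{-\tau_1-\theta\sigma-1}$. Also, $g(A;v)\le\sqrt{v'/v}\,g(A;v')$ for $v\le v'$. It follows that

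$$g\big(A;v(\mathcal I)\big)\le t^Ce^{\tau_1+\theta\sigma}Q(A).$$

Using (21) with $\eta=(1-\theta)/2$, we find

$$\big\langle e^{\tau_1+\theta\sigma}\mathbf 1_{k\ge2}\big\rangle\le\int_{|I|>L}e^{|I|}\big\langle e^{\theta\sigma}\mathbf 1_{\sigma>L}\big\rangle_I\,\nu_t(dI)\le Ct^2e^{-(1-\theta)L/2}.$$

Together with Steps 1 and 2, this shows that families with $k\ge2$ are negligible.

Finally, $\mathbb P(\mathcal L=\emptyset)=1-O(e^{-cL})$, and the weight of $\mathcal L=\{I\}$ is $\mathbb P_I(G)\nu_t(dI)=[1-O(e^{-cL})]\nu_t(dI)$. Inserting (25) in (16) gives (5) in this range.

### D. The range $A^2>Lt^{p+1}$

Write $A^2=Mt^{p+1}$ with $M>L$. The term $g_0=e^{-t}g(A;\kappa t^p)$, from histories with no reset, is common to $P$ and $Q$.

If the longest run has length $t-\delta$, then (17) gives $V\le\kappa t^p(1-\delta/t)^{2H}$. Hence $1/V-1/(\kappa t^p)\ge c\delta/t^{p+1}$. Since $\partial_V\ln g\ge A^2/(4V^2)$ for $V\le A^2/2$,

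$$g(A;V)\le g(A;\kappa t^p)\,e^{-cM\delta}. \tag{27}$$

The same bound holds for $v(I)$ with $\delta=t-|I|$, and for $v_t$ with $\delta=t$. Indeed, if $|I|\ge t/2$ then $I$ is the longest run. Otherwise (4) and (20) bound the variance by $\kappa t^p/2$.

Now $\nu_t(|I|\ge t-\delta)=(1+\delta)e^{\delta-t}$. So the terms with $\delta>1$ contribute at most $Ctg_0\sum_{n\ge1}e^{n-cMn}$ to $P$ and to $Q$, which is negligible.

For $0<\delta\le1$ there is one long run $I$, and the triangle inequality gives $|V-\kappa|I|^p|\le Ct^{H+1}\delta$. The same holds for $v(I)$. The mean value theorem and (27) then give

$$\big|g(A;V)-g\big(A;v(I)\big)\big|\le Ct^{-H}M\delta\,e^{-cM\delta}g(A;\kappa t^p).$$

Integrating against $(2+\delta)e^{\delta-t}d\delta$ gives $O(t^{-H})g_0$, and $t^{-H}\le t^{2\alpha-1}$. This completes the proof of (5). In both ranges we bounded the absolute error for each value of $\mathcal L$ before summing, so the total-variation statement follows too.

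For $\rho=0$, Appendix A gives $v_t=mt+O(1)$ and $v(I)=\kappa\tau^p+m(t-\tau)+O(1)$. Dropping the $O(1)$ terms leaves Step 1 intact and changes the other terms of Sec. II C by a relative amount $O(LT^{1-p})=O(\varepsilon_t)$. The modified variances also obey the bounds used in the present subsection. This proves (6) and completes Result 1.

## III. Large deviations and condensation

### A. Moderately large deviations and the critical point

Fix $z$ and a small $\epsilon>0$. For $L<\tau\le\epsilon\tau_0$, Eq. (20) gives $v(I)-v_t\le C(\tau^p+\Lambda\tau^2)$. With (18) and $\tau_0^2/t\to0$, we get

$$\frac{g(A;v(I))}{g(A;v_t)}\le C\exp\big[C\tau(\epsilon^{p-1}+\tau_0^2/t)\big]\le Ce^{\tau/2},$$

where $C$ may now depend on $z$. These intervals are negligible compared with the Gaussian term of $Q$. So are those with $\tau>(z+1)\tau_0$, because of the weight $e^{-\tau}$.

For the remaining lengths $\tau=u\tau_0$, Eq. (20) gives $v(I)\simeq v_t(1+u^p)$ uniformly in the position of $I$. Hence

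$$e^{-\tau}g\big(A;v(I)\big)=e^{-\tau_0[S(u|z)+o(1)]}.$$

By Result 1, this proves (8) and the statements on the number and length of the long runs. It also shows that only the Gaussian term and a shrinking neighborhood of $u_z$ contribute to $Q$.

In this neighborhood, the equation $S'(u_z|z)=0$ implies

$$\partial_v\ln g(A;v)\simeq\frac{A^2}{2v^2}\simeq\frac1{\kappa p\,\tau^{p-1}}. \tag{28}$$

The error term in (20) therefore changes $\ln g$ by $O(\tau^{-H}+\Lambda\tau^{-2H})=o(1)$.

Consider the short-range case. The two $\rho$-dependent terms in (20) vanish for $\rho=0$ and cancel for $H=1/2$. For $H<1/2$ we have $\int hR_I\le\tau^{p-1}$, and this integral is $o(\tau^{p-1})$ at fixed $a/t\in(0,1)$. The term $-\rho\tau^{p-1}$ then gives a factor $e^{-\rho}$, by (28) and $\kappa p=1$. In each of these cases,

$$g\big(A;v(I)\big)\simeq K\,g(A;v_t+\kappa\tau^p)$$

at fixed $a/t\in(0,1)$, and the ratio of the two sides is bounded for all $a$. The position is therefore asymptotically uniform, and integrating over it gives the factor $Kt$.

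Laplace's method in $u$, with

$$(1+u_z^p)\,S''(u_z|z)=\frac{(p+1)u_z^p-p+1}{u_z},$$

now gives (9). All the estimates are locally uniform in $z>z_1$.

At $z_c$, the difference $z-S(u_z|z)$ vanishes and has derivative $1-1/p$. The ratio of the two terms in (9) thus tends to $e^\zeta$, which proves (10). The transition is rounded over a range $1/\tau_0$ in $z$, and it is shifted below $z_c$ by the larger amount of order $(\ln t)/\tau_0$.

### B. Position of the condensate in the long-range case

For $H>1/2$, the condensate is positively correlated with the area under all the other runs. By (20), the variance depends on its position through

$$\psi(a)=2\rho\int_0^\tau(\tau-s)\,h(a+s)\,ds.$$

The function $h$ is concave and maximal at $t/2$, and

$$h''(s)\le h''(t/2)=-4H(2H-1)(1-H)(t/2)^{2H-3}.$$

Hence $\psi$ has its maximum at some $a_*\in[t/2-\tau,\,t/2]$. Moreover $\psi''\le\rho\tau^2h''(t/2)$, with asymptotic equality for $a-t/2=o(t)$.

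Fix $\tau\simeq u_z\tau_0$. By (28), uniformly in $a$,

$$\ln\frac{g\big(A;v([a,a+\tau])\big)}{g\big(A;v([a_*,a_*+\tau])\big)}=[1+o(1)]\,\frac{\psi(a)-\psi(a_*)}{\tau^{2H+1}}+o(1).$$

Put $a=a_*+\Delta x$, with $\Delta$ from (11), and note that $\tau\ll\Delta\ll t$. The right-hand side tends to $-x^2/2$ and is bounded above by $1-x^2/4$. This bound also makes the two boundary terms in (3) negligible. Dominated convergence and Result 1 prove Result 2(b).

### C. Very large deviations

By (20), $v(I)=\kappa\tau^p+O(t^{p-1})$ for every $\rho$. Laplace's method applied to (5) with $\tau=ut$ gives (12).

For $\rho=0$ we use (6). Only $\tau$ of order $t$ contributes. There the term $m(t-\tau)$ changes $\ln g$ by $O(t^{2-p})=o(1)$, so it can be dropped.

For $q<1$, the exponent $\tau+A^2/(2\kappa\tau^p)$ has an interior minimum at $\tau_*$, with second derivative $(p+1)/\tau_*$. This gives the first line of (13).

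In the other two cases only $\delta=t-\tau=o(t)$ contributes. Relative to $g_0$, the integrand is asymptotic to $(2+\delta)e^{\phi(\delta)}$, where

$$\phi(\delta)=\delta-\frac{qt}p\big[(1-\delta/t)^{-p}-1\big]=-(q-1)\delta-\frac{q(p+1)}{2t}\delta^2-\cdots.$$

All the omitted terms are negative, so dominated convergence applies. For fixed $q>1$,

$$\frac{P(A|t)}{g_0}\to1+\frac2{q-1}+\frac1{(q-1)^2}=\frac{q^2}{(q-1)^2}.$$

In the critical window, the substitution $\delta=x\sqrt{t/(p+1)}$ gives the middle line of (13). This proves Result 3.

## IV. Differentiable processes whose velocity is not reset

We now prove Result 4. Let $R=\sum_{\rm runs}R_I$. Then $A=\int_0^tR(s)Y(s)\,ds$, so $P(A|t)=\langle g(A;V)\rangle$ with

$$\sqrt V=t^H\Big\|\int_0^1R(ts)Y(s)\,ds\Big\|.$$

Split $R=\min(R,L)+(R-L)_+$, and define

$$Z=\Big\|\int_0^1\min\{R(ts),L\}\,Y(s)\,ds-X(1)\Big\|.$$

The process $\min(R,L)$ has bounded second moment, and its mean is $1-e^{-L}$ before time $t-L$. Its values at times more than $L$ apart are independent. Hence $\langle Z^2\rangle\to0$.

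Changing the resets in one unit interval changes $Z$ by at most $CL^2/t$. McDiarmid's inequality [17] states that a function of independent variables, which changes by at most $c_i$ when variable $i$ is changed, exceeds its mean by $x$ with probability at most $\exp(-2x^2/\sum c_i^2)$. So for fixed $\epsilon>0$,

$$\mathbb P(Z>\epsilon)\le e^{-c\epsilon^2t/L^4}. \tag{29}$$

This is smaller than $e^{-C\sqrt t}$ for every $C$.

*Upper bound.* If the long runs have total length $\ell$, then $\int_0^1(R(ts)-L)_+\,ds\le\ell^2/2t$. The function $w\mapsto\max_s\|X(1)+wY(s)\|$ is convex. Averaging over $s$ shows that it is at least $(1+w)\|X(1)\|$, so it increases for $w\ge0$. Convexity of the norm now gives

$$\sqrt V\le t^H\Big[Z+\sqrt{U(\ell/\sqrt t)}\Big].$$

By (21), $\mathbb P(\ell\ge u\sqrt t)\le2e^{-(1-\eta)u\sqrt t}$. Divide a large bounded range of $u=\ell/\sqrt t$ into intervals of width $\epsilon$, and use the monotonicity of $g$ for $V<A^2$ on each. Beyond this range, and on the event $Z>\epsilon$, use $g\le1/|A|$. Letting $t\to\infty$ and then $\epsilon,\eta\to0$ gives the upper bound on $P$ in (14).

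*Lower bound.* Fix $u>0$ and $s\in[0,1]$. Require that a given subinterval of $[0,t]$ of length $u\sqrt t$, containing $st$, has no resets. This has probability $e^{-u\sqrt t}$. With conditional probability tending to 1, the run containing it has length $u\sqrt t+O(L)$, no other run is long, and $Z\le\epsilon$ by (29). Then

$$t^{-H}\sqrt V=\big\|X(1)+\tfrac12u^2Y(s)\big\|+O(\epsilon)+o(1).$$

Letting $\epsilon\to0$ and optimizing over $s$ and $u$ completes the proof of (14).

Since $U(u)=U(0)+O(u^2)$ at small $u$, the minimizer in (14) is $u=0$ for small $y$, and nonzero minimizers stay away from zero for bounded $y$. For large $y$ the minimizer is nonzero. It therefore jumps at some $y_c$, and so does the slope $y/U(u)$. The transition is of first order.

For random acceleration,

$$\|X(1)+wY(s)\|^2=\tfrac13+w(2s-s^2)+w^2s.$$

This is largest at $s=1$, so the optimal long run lies at the end of the window. Setting $w=u^2/2$ gives (15). Comparison with the value at $u=0$ yields

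$$y_c^2=\min_{u>0}\frac{2(4+6u^2+3u^4)}{9u(2+u^2)}.$$

The minimum is attained at the positive root of $3u^6+12u^4=8$, which is smaller than 1.

The function (15) grows as $y^{2/5}$, so it could match a rescaling of (8) only for $p=4$. For that value, the slope of (8) drops by a factor 4 at the transition. The slope of (15) drops by the factor $1+\frac32u^2+\frac34u^4<\frac{13}4$. The two functions therefore differ.

## V. Summary and discussion

We have shown that the density of the area is a Gaussian plus an integral over one long run, with a relative error that vanishes uniformly on the real line. For the model of Ref. [6], this proves both rate functions, supplies the prefactors, and covers all scales between and beyond the two regimes. In that model $t^{2\alpha-1}$ is the order of the first Edgeworth correction, $A^4/t^3$, at the condensation transition. We therefore do not expect that the power of $t$ in $\varepsilon_t$ can be improved. The logarithmic factor has not been optimized.

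The proof uses concentration of the conditional variance in place of a renewal equation, so it also applies when memory survives a reset. The protocols compare as follows.

| Process and protocol | Speed | Scale of $A$ | Optimal position of the condensate |
|---|---|---|---|
| Any SGP with complete resetting, or fBm with memory and $H\le\frac12$ | $t^{1/(2H+2)}$ | $t^{(2H+3)/(4H+4)}$ | anywhere |
| fBm with memory and $H>\frac12$ | $t^{H/(H+1)}$ | $t^{H(2H+3)/(2H+2)}$ | middle |
| Differentiable SGP, velocity not reset | $t^{1/2}$ | $t^{H+1/4}$ | maximizer in (14) |

For persistent fBm, the exponents of Ref. [6] for the condensation transition thus require the memory to be erased completely: any fixed $\rho>0$ changes them. The localization at the midpoint is invisible in the rate function (8), because it comes from a term of order $t^{(2H-1)/(H+1)}\ll t^\alpha$ in the exponent.

Our estimates hold at fixed $H$ and $\rho$, so they do not describe the crossovers $\rho\to0$ and $H\to1/2$. For differentiable processes whose velocity is not reset we obtained only the leading exponential order. Their prefactors, and non-Poissonian resetting with memory, remain to be determined.

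## Appendix A: Variance of the area given the long runs

Terms proportional to $\rho$ refer to fBm. For compactly supported functions of bounded variation, the covariance of $\int f_1\,dX$ and $\int f_2\,dX$ is

$$(f_1,f_2)_H=-\tfrac12\iint|s-s'|^{2H}df_1(s)\,df_2(s').$$

We use the following standard forms, obtained by integration by parts. If $H>1/2$, or if the supports are separated,

$$(f_1,f_2)_H=H(2H-1)\iint f_1(s)f_2(s')|s-s'|^{2H-2}ds\,ds'. \tag{A1}$$

If $H<1/2$,

$$\|f\|_H^2=\tfrac12H(1-2H)\iint_{\mathbb R^2}[f(s)-f(s')]^2|s-s'|^{2H-2}ds\,ds'. \tag{A2}$$

For all $0<H<1$, we have $\|f\|_H^2=-2H\int_0^\infty x^{2H-1}\varphi'(x)\,dx$, where $\varphi(x)=\int f(s)f(s+x)\,ds$. Finally, $(\mathbf 1_{[0,t]},f)_H=\int hf$ for $f$ supported in $[0,t]$. The function $h$ satisfies $\int_Ih\le|I|^{2H}$ for $H\le1/2$, and $H\Lambda\le h\le2^{2-2H}H\Lambda$ in the long-range case.

*Exact formula.* Let $\tau_j=|I_j|$. The complement of $\mathcal I$ consists of $k+1$ gaps, with lengths $\ell_i\ge0$. In a gap with right endpoint $s_i$, the function $R=\sum_{\rm runs}R_I$ is, at time $s$, an exponential variable truncated at $b=s_i-s$. Its mean is $1-e^{-b}$ and its variance is $W'(b)$, where

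$$W(y)=\int_0^y(1-2be^{-b}-e^{-2b})\,db=y+O(1).$$

Different gaps are independent. Within a gap, $R(s)$ equals $\min\{R(s),x\}$, plus $R(s+x)$ if there is no reset in $(s,s+x]$. Since $R(s+x)$ is independent of the resets in that interval,

$${\rm Cov}[R(s),R(s+x)]=e^{-x}\,{\rm Var}\,R(s+x).$$

For $f=R-\langle R\rangle$ restricted to gap $i$, the mean of $\varphi(x)$ is thus $e^{-x}W(\ell_i-x)$. Separating the mean of $R$ from its fluctuations, we obtain

$$v(\mathcal I)=(1-\rho)\kappa\sum_j\tau_j^p+\rho\|\mu\|_H^2+\sum_id(\ell_i), \tag{A3}$$

where

$$\mu=\langle R\rangle_{\mathcal I}=\mathbf 1_{[0,t]}+\sum_jR_{I_j}-D,\qquad D=\sum_j\mathbf 1_{I_j}+\sum_ie_i,\qquad e_i(s)=e^{s-s_i}\mathbf 1_{{\rm gap}\ i}(s),$$

$$d(y)=(1-\rho)\kappa\int|I|^p\,\nu_y(dI)+2H\rho\int_0^yx^{2H-1}e^{-x}\,[W(y-x)+W'(y-x)]\,dx.$$

As a check, for $H=1/2$ and $k=0$ this gives $v_t=2[t-2+(2+t)e^{-t}]$, in agreement with Ref. [4].

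*Expansions.* By (3), $d(y)=my+O(1)$ for all $y\ge0$. Each $e_i$ is an average, with weight $e^{-y}dy$, of indicators of intervals of length at most $y$. Hence $\|e_i\|_H\le C$ and $\int he_i\le C\Lambda$. For $k=0$ this proves (4).

For $k\ge1$ we have $k\le\ell$ and

$$\|D\|_H\le Ck\ell^H,\qquad\Big\|\sum_jR_{I_j}\Big\|_H\le\ell^{H+1},\qquad\int hD\le C\Lambda\ell.$$

Expanding $\|\mu\|_H^2$ in (A3) gives (19).

For $k=1$, reflection about the midpoint of $I$ gives $(R_I,\mathbf 1_I)_H=\frac\tau2\|\mathbf 1_I\|_H^2=\frac12\tau^{p-1}$. The terms $(R_I,e_i)_H$ and $\|D\|_H^2$ are $O(\tau^{H+1})$. This proves (20).

*Bounds.* The upper bound in (17) is the triangle inequality. For $\rho=0$ or $H\ge1/2$, the lower bound holds because all covariances between runs are nonnegative. For $H<1/2$, apply (A2) to $R$ and keep only the pairs $s,s'$ in the same run, for which $|R(s)-R(s')|=|s-s'|$.

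If there are $N$ runs, then (17) and Hölder's inequality give $V\ge ct^pN^{1-p}$. Under $\mathbb P_{\mathcal I}$, the number $N$ is at most $2t/L+1$ plus a Poisson variable of mean at most $t$. Hence $\langle1/V\rangle_{\mathcal I}\le C/t$, and $v(\mathcal I)\ge ct$ by Jensen's inequality. In the long-range case, $\mu\ge0$ and $\int\mu\ge t-k-1\ge t/2$. Equation (A1) then gives $\|\mu\|_H^2\ge ct^{2H-2}(\int\mu)^2\ge ct^{2H}$. This proves (18).

## Appendix B: Merging several long runs into one

Here we prove (26). Choose $\theta<1$ larger than $1/(H+1)$. In the long-range case, choose it also larger than $2^{1-2H}$.

Since $\tau_j\le\tau_1$, Bernoulli's inequality gives

$$\sum_j\tau_j^{H+1}\le\tau_1^{H+1}+\tau_1^H\sigma\le\Big(\tau_1+\frac\sigma{H+1}\Big)^{H+1}.$$

By the triangle inequality,

$$\|\xi(J)\|^2-\Big\|\sum_j\xi(I_j)\Big\|^2\ge\kappa\Big[(\tau_1+\theta\sigma)^p-\Big(\tau_1+\frac\sigma{H+1}\Big)^p\Big]\ge c\,\ell^{p-1}\sigma. \tag{B1}$$

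We apply (19) to $J$ and to $\mathcal I$. Since $\sigma>L$ and $k\le2\sigma/L$, the two error terms together are at most

$$C(\ell^{p-1}+\Lambda\ell)\,\sigma/L. \tag{B2}$$

In the short-range case $\Lambda=1$, and the terms containing $h$ are at most $2k\ell^{p-1}$, so they also obey (B2). For large $t$, the gain (B1) exceeds all of these.

In the long-range case, $R_J\ge R_{I_1}$ pointwise, and $\int R_I=|I|^2/2$. The bounds on $h$ give

$$\int hR_J-\sum_j\int hR_{I_j}\ge H\Lambda\Big[\theta\sigma\tau_1+\tfrac12\theta^2\sigma^2-2^{1-2H}\sigma\tau_1\Big]\ge c\Lambda\ell\sigma.$$

This gain and (B1) together exceed (B2) for large $t$. In both cases $v(J)\ge v(\mathcal I)$.
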